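\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sCh}{\mathrm{scal}^{\mathrm{Ch}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\sqrt{-1}\,}

\title{The Hermitian Yamabe invariants of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hermitian Yamabe invariants $\sigma^{\mathbb C}_t$, $0<t\le 2n$, of a non-uniruled projective $n$-fold $X$ are all equal to $-4\pi n(\vol(K_X)/n!)^{1/n}$, and that they are non-negative if $X$ is uniruled. The value $t=2n-1$ corresponds to the Riemannian scalar curvature, so this is a version in every dimension of LeBrun's formula for surfaces. The maximising metrics are built from Monge--Amp\`ere equations along the minimal model program.
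\end{abstract}

\maketitle

\section{Introduction}

The Yamabe invariant of a compact K\"ahler surface $X$ is governed by its canonical bundle. LeBrun \cite{LeB96,LeB99} showed that it is negative exactly when $X$ is of general type, and that it equals $-4\pi\sqrt{2\vol(K_X)}$ whenever the Kodaira dimension is non-negative. Here
$$\vol(K_X)=\limsup_{k\to\infty}\ n!\,k^{-n}h^0(X,kK_X),\qquad n=\dim_{\mathbb C}X .$$
For $n\geq3$ this link is lost, because simply connected manifolds of real dimension at least five have non-negative Yamabe invariant \cite{Pet}.

One may hope to recover it by allowing only Hermitian metrics. Angella, Pediconi, Scarpa, Spotti and Windare \cite{APSSW} introduced, for $t>0$, the deformed scalar curvatures
$$\mu^t(\omega)=\sCh(\omega)+\frac{t-n}{n-1}\,d^*\theta+\frac{t-2n}{4}\,|T|^2,$$
where $T$ is the Chern torsion and $\theta$ is the Lee form. The function $\mu^{2n-1}$ is the Riemannian scalar curvature, and $\mu^{2n}$ is the momentum of locally conformally K\"ahler geometry. The associated invariants are
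$$\lambda^t(\{\omega\})=\inf_{\omega'\in\{\omega\}}\frac{\int_X\mu^t(\omega')\,\omega'^n/n!}{\big(\int_X\omega'^n/n!\big)^{\frac{n-1}{n}}},\qquad
\sigma_t^{\mathbb C}(X)=\sup_{\omega\ \mathrm{Hermitian}}\lambda^t(\{\omega\}).$$
Every conformal class $\{\omega\}$ contains a metric of constant $\mu^t$, by \cite{APSSW} and the theorem of Chen and Ma \cite{CM}. The equality case of Aubin's upper bound for $\lambda^t$ is studied in \cite{Win}. We address a further problem raised in \cite[\S1.2]{APSSW}:
\begin{quote}
\textit{Is $\sigma_t^{\mathbb C}(X)$ determined by the complex geometry of $X$, as in LeBrun's theorem?}
\end{quote}

\subsection{Summary of results}
Throughout, $X$ is a connected projective manifold of dimension $n\geq2$, and
$$\mathcal V(X)=4\pi n\left(\frac{\vol(K_X)}{n!}\right)^{1/n}.$$

\begin{theorem}\label{thm:main}
Let $0<t\le2n$. If $X$ is not uniruled, then
$$\sigma_t^{\mathbb C}(X)=-\mathcal V(X).$$
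If $X$ is uniruled, then $\sigma^{\mathbb C}_t(X)\geq0$. In particular, $\sigma^{\mathbb C}_t(X)<0$ if and only if $X$ is of general type.
\end{theorem}

Thus, on non-uniruled manifolds, $\sigma_t^{\mathbb C}$ is a birational invariant which is independent of $t\in(0,2n]$. No minimality or stability assumption is needed. The choice $t=2n-1$ has a purely Riemannian consequence.

\begin{corollary}
The classical Yamabe invariant of $X$ is at least $-\mathcal V(X)$. In particular, it is non-negative for every projective manifold that is not of general type.
\end{corollary}

The upper bound in Theorem \ref{thm:main} is an inequality of a known kind, see \cite{Xia,CXZ}. The new part is the lower bound, which comes from the following construction. Both norms in the statement are scale invariant.

\begin{theorem}\label{thm:metrics}
For every $\varepsilon>0$ there is a Hermitian metric on $X$ with
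$$\|T\|_{L^{2n}}<\varepsilon,\qquad \|(\sCh)_-\|_{L^n}<\mathcal V(X)+\varepsilon .$$
\end{theorem}

When $K_X$ is nef, Yau's theorem \cite{Yau} provides K\"ahler metrics with this property. The scalar curvature of K\"ahler metrics on smooth blow-ups is treated by Brown \cite{Bro}, Miao--Yang \cite{MY} and Sha--Wang \cite{SW1}. In general, however, the minimal model program passes through singular varieties and flips, and the class that computes the volume may be far from the K\"ahler cone of $X$. For instance, there are uniruled manifolds on which every K\"ahler metric has negative total scalar curvature \cite{SW2}.

The proof has two steps. First we open cusps on a singular model, along a set whose complement embeds in $X$, while almost preserving the $L^n$ norm of the negative part of the scalar curvature. This uses a pair of coupled Monge--Amp\`ere equations. The system is related to the Ricci iteration \cite{Rub}, to coupled K\"ahler--Einstein metrics \cite{HWN}, and to the formulation of the scalar curvature equation in \cite{CC}. The models are obtained by threshold extractions, as in the Sarkisov program \cite{Cor}. The idea of exploiting extractions with relatively positive anticanonical class appears in \cite{BJT}.

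Then we fill the cusps so as to obtain a smooth metric on $X$. The filling follows a minimal model program over $X$. Each wall is crossed in a K\"ahler layer of small volume. Between two walls the cohomology class changes slowly along a long thin neck, and only there is the metric non-K\"ahler.

\subsection{Further considerations}
We do not prove that $\sigma_t^{\mathbb C}(X)$ is strictly positive when $X$ is uniruled. For $t=2n-1$ this amounts to finding a Hermitian metric of positive Riemannian scalar curvature, whereas our necks only make the negative part small. Projectivity is used through the minimal model program, and we do not treat general K\"ahler manifolds.

\subsection{Organisation of the paper}
Section \ref{sec:prel} fixes notation and deduces Theorem \ref{thm:main} from Theorem \ref{thm:metrics}. Section \ref{sec:bir} contains the birational geometry. The cusps are opened in Section \ref{sec:open} and filled in Section \ref{sec:fill}. The Appendix proves a Chern--Lu inequality with torsion.

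\section{Preliminaries and Notation}\label{sec:prel}

We write $dd^c=\ii\partial\bar\partial$ and $\Box=\tr_\omega dd^c$. For a volume form $\Omega$ we put $\Ric(\Omega)=-dd^c\log\Omega$, so that $\sCh(\omega)=2\tr_\omega\Ric(\omega^n)$. For absolutely continuous measures we set
$$D(\nu_1,\nu_2)=\Big(\int\big(\nu_1^{1/n}-\nu_2^{1/n}\big)_+^n\Big)^{1/n}.$$
This satisfies the triangle inequality, and $D(\nu_1,\nu_2)^n\le\int(\nu_1-\nu_2)_+$. If $\Ric(\omega^n)=m(\omega'-\omega)$ with $m>0$ and $\omega'>0$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:amgm}
\Big(\frac{\sCh(\omega)}{2n}\Big)_-^n\,\omega^n\le m^n\big((\omega^n)^{1/n}-(\omega'^n)^{1/n}\big)_+^n .
\end{equation}

\subsection{Reduction to Theorem \ref{thm:metrics}}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:metrics}]
By \cite[\S3.2]{APSSW}, $\lambda^t(\{\omega\})$ is the infimum of $\int_X(\frac{2t}{n-1}|\nabla u|^2+\mu^tu^2)\,\omega^n/n!$ over $\|u\|_{L^{2n/(n-1)}}=1$. Integrate the term $u^2d^*\theta$ by parts and absorb it into the gradient term. H\"older's inequality then gives
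$$\lambda^t(\{\omega\})\geq-\|(\sCh)_-\|_{L^n}-C_{n,t}\|T\|^2_{L^{2n}} .$$
Hence $\sigma_t^{\mathbb C}(X)\geq-\mathcal V(X)$. If $X$ is uniruled, then $\mathcal V(X)=0$ and we are done.

Otherwise $K_X$ is pseudoeffective \cite{BDPP}. Let $\eta\in\{\omega\}$ be the Gauduchon metric of volume one. Since $t\le2n$,
$$\lambda^t(\{\omega\})\le\Gamma:=\frac{2}{(n-1)!}\int_X\Ric(\eta^n)\wedge\eta^{n-1}\le0 .$$
It remains to consider big $K_X$. By Fujita's approximation theorem \cite{Fuj}, there is a modification $p\colon\tilde X\to X$ with $p^*K_X\sim_\Q H+F$, where $H$ is ample, $F\geq0$ and $H^n>\vol(K_X)-\varepsilon$. Take a smooth volume form $\tilde\Omega\geq p^*\eta^n$ of mass $n!+\varepsilon$. By \cite{Yau} there is a K\"ahler form $\alpha\in2\pi c_1(H)$ with $\alpha^n=b\,\tilde\Omega$, where $b=(2\pi)^nH^n/(n!+\varepsilon)$. Then
$$-\Gamma\geq\frac2{(n-1)!}\int_{\tilde X}\alpha\wedge p^*\eta^{n-1}\geq2n\,b^{1/n}.$$
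Letting $\varepsilon\to0$ gives $\Gamma\le-\mathcal V(X)$.
\end{proof}

\subsection{Forms on singular varieties}
Let $Z$ be a normal projective variety. We call a metric on a $\Q$-Cartier divisor \emph{smooth} if, up to a constant, it is a rational combination of Fubini--Study metrics pulled back by morphisms. A \emph{smooth form} is a real combination of curvature forms of such metrics. It is \emph{K\"ahler} if it dominates a positive multiple of the Fubini--Study form of an embedding. Every smooth form is bounded by a multiple of any K\"ahler form $\eta$.

Let $Z$ be $\Q$-factorial, and let $E$ be a reduced divisor such that $U=Z\setminus E$ is smooth. A smooth metric on $K_Z+E$ defines a volume form $\Omega$ on $U$, which we call \emph{adapted}. Then $-\Ric(\Omega)$ is a smooth form in $2\pi c_1(K_Z+E)$. Let $B\geq0$ be a $\Q$-divisor with support $E$, and put $\tau=\log|s_B|^2\le-1$ for a smooth metric. We always compute $dd^c\tau$ on $U$, where it equals minus the curvature of $B$. We have
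\begin{equation}\label{eq:log}
(\eta+\ii\partial\tau\wedge\bar\partial\tau)^n\le C\,\Omega .
\end{equation}
Indeed, the left side is locally bounded by a sum of squares of $n$-forms that are wedge products of differentials of holomorphic functions and of $d\log s_B$. Such forms are sections of $K_Z+E$.

If $(Z,E)$ is log canonical (lc), a computation on a log resolution gives $\int_{\{\tau\geq-L\}}\Omega=O(L^n)$. If moreover $Z$ is klt and $\beta>0$, then $e^{\beta\tau}\Omega$ has $L^p$ density on a resolution, for some $p>1$.

\subsection{Monge--Amp\`ere equations}
Besides the comparison principle for bounded potentials, we use three facts.
\begin{itemize}
\item[(F1)] Let $\vartheta$ be K\"ahler on $Z$, and let $\nu\neq0$ have $L^p$ density on a resolution, with $p>1$. For $a>0$, the equation $(\vartheta+dd^cu)^n=e^{au}\nu$ has a unique bounded $\vartheta$-psh solution. The same holds for $a=0$ if $\int\nu=\int\vartheta^n$ and we require $\sup u=0$. The solutions converge uniformly when the densities converge in $L^1$ and stay bounded in $L^p$. For $a=0$ and a smooth positive density, the solution is smooth on $Z_{\rm reg}$. See \cite{EGZ,BEGZ,GZ}.
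\item[(F2)] If $\omega_1,\omega_2$ have bounded potentials and $\omega_i^n=f_i\,dV$, then $\omega_1\wedge\omega_2^{n-1}\geq f_1^{1/n}f_2^{(n-1)/n}dV$. See \cite{Din}.
\item[(F3)] Let $\chi$ be a Hermitian metric on $X$, and let $G(z,s)$ be smooth with $\partial_sG\geq\mathrm{const}>0$. Then $(\chi+dd^c\varphi)^n=e^{G(\cdot,\varphi)}\chi^n$ has a unique smooth solution with $\chi+dd^c\varphi>0$, see \cite{Che}. By the implicit function theorem, it depends continuously on parameters.
\end{itemize}

\section{Two chains of birational models}\label{sec:bir}

\begin{proposition}\label{prop:tower}
Let $0<\varepsilon<1$. There are a birational morphism $\pi\colon Y\to X$ from a $\Q$-factorial klt projective variety, and a reduced divisor $E\supset\operatorname{Exc}(\pi)$ with $(Y,E)$ lc, which have the following property. There are an ample $\Q$-divisor $P$, integers $1=a_0<\dots<a_k$, and $\Q$-divisors $G_0\geq\dots\geq G_k=0$ supported in $E$, such that
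\begin{itemize}
\item[i)] $P^n<\vol(K_X)+\varepsilon$;
\item[ii)] $a_iP-(K_Y+E-G_i)$ is ample for $0\le i\le k$;
\item[iii)] $G_{i-1}\cdot P^{n-1}<\varepsilon^{n+1}(2^ia_i)^{-n}$ for $1\le i\le k$.
\end{itemize}
\end{proposition}

\begin{proof}
By continuity of the volume, there is an ample $\Q$-divisor $A$ with $0<\vol(K_X+A)<\vol(K_X)+\varepsilon$. Fix $l$ such that $lA$ is very ample. For a birational model $Z$ of $X$, let $\Delta_Z$ be $\frac1{2nl}$ times the sum of $2n$ general members of the birational transform of the linear system $|lA|$. By \cite{BCHM}, the pair $(X,\Delta_X)$ has a $\Q$-factorial klt minimal model $Y_0$, and $X\dashrightarrow Y_0$ extracts no divisor.

For a $\Q$-factorial klt model $Z\to Y_0$, let $E_Z$ be the reduced exceptional divisor and put $D_Z=K_Z+E_Z+\Delta_Z$. If $(Z,E_Z)$ is lc, let $c(Z)$ be the lc threshold of $\Delta_Z$ with respect to $(Z,E_Z)$. Special members of the linear system can only lower this threshold. We have $c(Y_0)\geq1$.

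Suppose that $c=c(Z)\geq1$ and that $Z\dashrightarrow X$ is not a morphism. Then all components of $\Delta_Z$ pass through a base point, so $c\le nl$ by \cite[Theorem 18.22]{Kol92}. The coefficients of $c\Delta_Z$ are therefore at most $\frac12$. Let $p\colon W\to Z$ be a $\Q$-factorial dlt modification \cite[Theorem 3.1]{KK}, so that
$$K_W+E_W+c\Delta_W=p^*(K_Z+E_Z+c\Delta_Z).$$
No lc centre of this dlt pair lies in $\Delta_W$. Hence $(W,E_W+c'\Delta_W)$ is dlt for some rational $c'>c$. Write $K_W+\Gamma_0=p^*K_Z$. For small rational $s>0$, the divisor $\Gamma=(1-s)(E_W+c'\Delta_W)+s\Gamma_0$ is effective, the pair $(W,\Gamma)$ is klt, and $K_W+\Gamma$ is $\Q$-linearly equivalent over $Z$ to $(1-s)(c'-c)\Delta_W$.

By \cite{BCHM}, a $(K_W+\Gamma)$-minimal model program with scaling over $Z$ ends with a $\Q$-factorial klt model $Z'$. It is also a $(K_W+E_W+c'\Delta_W)$-program, so $c(Z')\geq c'>c$. By the base point free theorem, $\Delta_{Z'}$ is semiample over $Z$. Hence so is $-D_{Z'}\sim_{\Q,Z}(c-1)\Delta_{Z'}$.

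The lc thresholds satisfy the ascending chain condition when the dimension and the finite set of coefficients are fixed \cite[Theorem 1.1]{HMX}. So this procedure stops. We obtain $Y=Y_k\to\dots\to Y_0$ and a morphism $\pi\colon Y\to X$. Put $E=E_Y$. Since $X$ is smooth, $\operatorname{Exc}(\pi)$ is a divisor. Its components are exceptional over $Y_0$, so it is contained in $E$.

Write $D_i=D_{Y_i}$ and omit pull-backs. By log canonicity, $D_i-D_{i-1}$ is effective and exceptional over $Y_{i-1}$. Put $G_i=D_k-D_i$. Choose ample divisors $H_i$ on $Y_i$, and set $P_0=D_0+\delta_0H_0$ with $\delta_0>0$ small. Inductively, choose $a_i>a_{i-1}$ so that $a_iP_{i-1}-D_i$ is nef, and \emph{then} set $P_i=P_{i-1}+\delta_iH_i$ with $\delta_i>0$ small. We have $D_0^n=\vol(K_X+A)$ and $(D_i-D_{i-1})\cdot P_{i-1}^{n-1}=0$. Thus $P=P_k$ satisfies i) and iii) if each $\delta_i$ is small enough. Finally, $a_iP-D_i$ is ample and $K_Y+E-G_i\sim_\Q D_i-\pi^*A$, which gives ii).
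\end{proof}

If $E=\emptyset$, then $Y=X$ and $P-K_X$ is ample. In that case Yau's theorem gives a K\"ahler metric in $2\pi c_1(P)$ with $\Ric\geq-\omega$, which is all we need. From now on $E\neq\emptyset$.

\begin{proposition}\label{prop:mmp}
There are $\Q$-factorial pairs $(Y,E)=(Z_0,E_0),\dots,(Z_r,E_r)=(X,\emptyset)$ over $X$, effective $\Q$-divisors $B_j$ with support $E_j$, and birational morphisms $Z_{j-1}\to W_j\leftarrow Z_j$ of normal projective varieties over $X$, such that:
\begin{itemize}
\item[i)] the sets $U_j=Z_j\setminus E_j$ form an increasing sequence of open subsets of $X$;
\item[ii)] $-(K_{Z_{j-1}}+E_{j-1})$, $-B_{j-1}$ and $B_j$ are ample over $W_j$;
\item[iii)] $K_{Z_{j-1}}+E_{j-1}\geq K_{Z_j}+E_j$ after pull-back to a common resolution;
\item[iv)] either $Z_j=W_j$, or step $j$ is a flip and $U_j=U_{j-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $Z_1=W_1=Y$ and $B_0=E$. For $j\geq1$, let $E_j$ be the reduced exceptional divisor of $\pi_j\colon Z_j\to X$, and let $B_j=K_{Z_j}+E_j-\pi_j^*K_X$.

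Let $H$ be ample on $Y$, and write $H\equiv_X-F$ with $F$ exceptional. For small rational $s>0$, the divisor $B_1-sF$ is effective with support $E_1$, and $E_1+sH$ is $\Q$-linearly equivalent to a klt boundary. Run the $(K_Y+E_1+sH)$-program over $X$ with scaling of $H$. It terminates by \cite{BCHM}. By the negativity lemma it contracts all of $E_1$, so it ends with $X$. Its extremal rays are $H$-positive, hence $(K+E_1)$-negative. This gives ii), and iii) follows from the negativity lemma. Finally, $U_j=X\setminus\pi_j(E_j)$, which gives i) and iv).
\end{proof}

\section{Opening the cusps}\label{sec:open}

We keep the notation of Proposition \ref{prop:tower}. Put $U=Y\setminus E$, $\tau=\log|s_E|^2$, $V=(2\pi)^nP^n$, and
$$\mathcal C=(1+\varepsilon)\big(V^{1/n}+4\pi\varepsilon\big)+\varepsilon .$$

\begin{proposition}\label{prop:open}
There are constants $m>m'>0$ and $\beta>0$, a K\"ahler form $\alpha_0$ on $Y$, a smooth volume form $\Omega_{-1}$ on $U$ that is uniformly equivalent to an adapted one, and an $\alpha_0$-psh function $\underline\varphi=\frac\beta m\tau+O(1)$ on $U$, with the following properties. Put
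$$\omega'=\alpha_0+\tfrac1m\Ric(\Omega_{-1}),\qquad\underline\nu=e^{m\underline\varphi}\,\Omega_{-1}.$$
Then $\Ric(\Omega_{-1})\geq-m'\alpha_0$, $(\alpha_0+dd^c\underline\varphi)^n\geq\underline\nu$, and
\begin{equation}\label{eq:cost}
m\,D(\underline\nu,\omega'^n)+m\Big(\int_U\alpha_0^n-\int_U\underline\nu\Big)^{1/n}\le\mathcal C .
\end{equation}
\end{proposition}

We shall solve $\Ric(\omega_1^n)=m(\omega_2-\omega_1)$ together with $\omega_2^n\geq(1-h/m)^n\omega_1^n$. The function $h$ depends on the solution. It is about $1$ on most of $Y$, and it rises to about $a_i$ only on a set whose measure is controlled by $G_{i-1}\cdot P^{n-1}$.

\begin{proof}
\emph{Step 1: the data.} Let $\vartheta_1\in2\pi c_1(P)$ be K\"ahler. By Proposition \ref{prop:tower} ii), we can choose an adapted volume form $\Omega_Y$ and functions $\gamma_i=-\log|s_{G_i}|^2$, with $\gamma_k=0$, so that all the forms $a_i\vartheta_1+\Ric(\Omega_Y)+dd^c\gamma_i$ are K\"ahler. Put
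$$\Omega^\beta=e^{\beta\tau}\Omega_Y,\qquad\vartheta_2=\vartheta_1+\tfrac1m\Ric(\Omega^\beta),\qquad\alpha_0=\vartheta_1-\tfrac\beta m\,dd^c\tau .$$
We take $m>2a_k$ large and then $\beta$ small. We can thus arrange that $(1-2a_k/m)^{n-1}\geq\frac12$, that $\alpha_0$ is K\"ahler, that $m\,|\int\alpha_0^n-V|^{1/n}<\varepsilon$, and that
\begin{gather}
a_i\vartheta_1+\Ric(\Omega^\beta)+dd^c\gamma_i\geq0\qquad(0\le i\le k),\label{eq:pos}\\
\int_Udd^c\gamma_{i-1}\wedge\vartheta_2^{n-1}\le(2\pi)^n\varepsilon^{n+1}(2^ia_i)^{-n}\qquad(1\le i\le k).\label{eq:small}
\end{gather}
In particular $\vartheta_2\geq(1-a_k/m)\vartheta_1$. We rescale $\Omega_Y$ so that $\int\Omega^\beta=1$.

For $w\le0$ in $L^1(\Omega^\beta)$, let $\phi$ be the bounded solution of
\begin{equation}\label{eq:first}
(\vartheta_1+dd^c\phi)^n=\nu_1:=e^{a_k\phi+w}\,\Omega^\beta .
\end{equation}
Comparison with the solution for $w=0$ gives $\phi\geq-C_0$, with $C_0\geq0$ independent of $w$. After adding constants to $\gamma_0,\dots,\gamma_{k-1}$, we may assume that $\gamma_{i-1}\geq\gamma_i+2+a_kC_0$.

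Let $H$ be a continuous function that vanishes on $(-\infty,-1]$ and is strictly increasing on $[-1,\infty)$, with $H(0)=1$, $H(1)=1+\varepsilon/2$ and $H(\infty)=1+\varepsilon$. For a $\vartheta_2$-psh function $v$ and $c\in\mathbb R$, define
\begin{gather*}
w_i=(m-a_i)\phi-mv+\gamma_i+c,\qquad h=\sum_{i=0}^k(a_i-a_{i-1})H(w_i),\\
\nu_2=(1-h/m)^n\nu_1+(w_0+1)_-\,\Omega^\beta,
\end{gather*}
where $a_{-1}=0$. Note that $w_{i-1}\geq w_i+2$.

\emph{Step 2: a fixed point.} Let $\mathcal K\subset L^1(\Omega^\beta)^2$ be the closed convex set of pairs $(w,v)$ such that $w\le0$, $\int w\,\Omega^\beta\geq-N$, and $v$ is $\vartheta_2$-psh with $\sup v=0$. On $\mathcal K$, Jensen's inequality applied to \eqref{eq:first} gives
\begin{equation}\label{eq:jensen}
a_k\int\phi\,\Omega^\beta\le N+\log V .
\end{equation}
So $\phi$ is uniformly bounded on $\mathcal K$.

The mass of $\nu_2$ is continuous and strictly decreasing in $c$. It tends to $+\infty$ as $c\to-\infty$. As $c\to+\infty$ it tends, uniformly on $\mathcal K$, to $(1-(1+\varepsilon)a_k/m)^nV<\int\vartheta_2^n$. Hence there is a unique $c$ with $\int\nu_2=\int\vartheta_2^n$, and it is bounded above on $\mathcal K$.

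For this $c$ we have $\int(w_0+1)_-\Omega^\beta\le\int\vartheta_2^n$. Since $w_0-w_k=(a_k-1)\phi+\gamma_0\geq0$, inequality \eqref{eq:jensen} yields
$$\int\min(w_k,0)\,\Omega^\beta\geq-C-(1-1/a_k)N,$$
with $C$ independent of $N$. Fix $N$ so large that the right side is at least $-N$. The inequality also bounds $c$ from below, so $\nu_2\le C\Omega^\beta$ uniformly on $\mathcal K$.

Let $v'$ solve $(\vartheta_2+dd^cv')^n=\nu_2$ with $\sup v'=0$. The map $(w,v)\mapsto(\min(w_k,0),v')$ preserves $\mathcal K$. It is continuous by (F1). Its image is relatively compact, by compactness of normalised quasi-psh functions. By Schauder's theorem it has a fixed point.

We absorb $c$ into $v$. Then $\omega_1=\vartheta_1+dd^c\phi$ and $\omega_2=\vartheta_2+dd^cv$ have bounded potentials, and
$$\omega_1^n=\nu_1,\qquad\omega_2^n=\nu_2,\qquad w=\min(w_k,0).$$

\emph{Step 3: the size of $h$.} We claim that
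\begin{equation}\label{eq:flux}
\frac12\int_{\{w_i>0\}}(h-a_i)\,\nu_1\le\int_Udd^c\gamma_i\wedge\vartheta_2^{n-1}.
\end{equation}
By \eqref{eq:pos}, we have $dd^cw_i\geq(m-a_i)\omega_1-m\omega_2$ on $U$. On $\{w_i>0\}$ we have $h>a_i$ and $\nu_2=(1-h/m)^n\nu_1$. On this set, (F2) therefore gives
$$dd^cw_i\wedge\omega_2^{n-1}\geq(h-a_i)(1-h/m)^{n-1}\nu_1\geq\tfrac12(h-a_i)\,\nu_1 .$$

Let $\tilde w_i$ be obtained from $w_i$ by replacing $\gamma_i$ with $\min(\gamma_i,N')$. It is a difference of bounded functions that are psh with respect to a multiple of $\vartheta_1$. The comparison principle gives $\int_{\{\tilde w_i>0\}}dd^c\tilde w_i\wedge\omega_2^{n-1}\le0$, while the integral over $Y$ is zero. For large $N'$, the set $\{\tilde w_i\le0\}$ equals $\{w_i\le0\}$ and lies in the open set $\{\gamma_i<N'\}$. Hence $\int_{\{w_i\le0\}}dd^cw_i\wedge\omega_2^{n-1}\geq0$. The integral of $dd^cw_i\wedge\omega_2^{n-1}$ over $U$ is the right side of \eqref{eq:flux}, so the claim follows.

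For $i=k$, inequality \eqref{eq:flux} shows that $w_k\le0$ almost everywhere. Thus
\begin{equation}\label{eq:nu1}
\nu_1=e^{m(\phi-v)}\,\Omega^\beta .
\end{equation}
For $i\geq1$, the function $H(w_i)$ vanishes outside $\{w_{i-1}>1\}$, and on that set $h-a_{i-1}\geq\varepsilon/2$. By \eqref{eq:flux} and \eqref{eq:small}, its $\nu_1$-measure is at most $(4\pi\varepsilon/(2^ia_i))^n$. Therefore
$$m\,D(\nu_1,\nu_2)\le\|h\|_{L^n(\nu_1)}\le(1+\varepsilon)\big(V^{1/n}+4\pi\varepsilon\big).$$

\emph{Step 4: smoothing.} Approximate $\nu_2$ in $L^p$ by smooth positive densities of the same mass. Solve the corresponding equations by (F1), and multiply the solutions by constants slightly less than $1$. This gives bounded functions $\tilde v$, smooth on $U$, such that $\vartheta_2+dd^c\tilde v$ dominates a positive multiple of $\alpha_0$. Along the approximation, $\tilde v\to v$ uniformly and $(\vartheta_2+dd^c\tilde v)^n\to\nu_2$ in $L^1$. Put
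$$\Omega_{-1}=e^{-m\tilde v}\,\Omega_Y,\qquad\underline\varphi=\phi+\tfrac\beta m\tau-\|v-\tilde v\|_\infty .$$
Then $\omega'=\vartheta_2+dd^c\tilde v$ and $\alpha_0+dd^c\underline\varphi=\omega_1$ on $U$. By \eqref{eq:nu1}, we have $\underline\nu\le\nu_1$ and $\underline\nu\to\nu_1$ in $L^1$. So \eqref{eq:cost} holds when the approximation is fine enough.
\end{proof}

\section{Filling the cusps}\label{sec:fill}

\subsection{The reference metric and volume form}
We use the models of Proposition \ref{prop:mmp} and the data of Proposition \ref{prop:open}. Choose K\"ahler forms $\eta_j$ on $Z_j$, adapted volume forms $\Omega_j$ on $U_j$, and, for $j\geq1$, K\"ahler forms $\alpha_j$ on $W_j$. For $j<r$, let $\tau_j,\tau'_j\le-1$ be the functions $\log|s_{B_j}|^2$ for two smooth metrics. Write $\eta_X=\eta_r$.

By Proposition \ref{prop:mmp}, after enlarging $\alpha_1,\dots,\alpha_r$ and rescaling $\Omega_0,\dots,\Omega_r$, these choices can be made so that the following hold.
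\begin{itemize}
\item[(a)] $\Ric(\Omega_{j-1})\geq-m'\alpha_j$ for $0\le j\le r$. If $j\geq1$ and $Z_j=W_j$, then also $\Ric(\Omega_j)\geq-m'\alpha_j$.
\item[(b)] $C\alpha_j-dd^c\tau_j$ and $C\alpha_{j+1}+dd^c\tau_j'$ are K\"ahler on $Z_j$.
\item[(c)] $g_j:=\log(\Omega_{j-1}/\Omega_j)\geq1$.
\end{itemize}
The function $g_0$ is bounded. For $j\geq1$, we have $g_j\to\infty$ at $U_j\setminus U_{j-1}$, and both $g_j$ and $|\tau_j|$ are at most $C|\tau_{j-1}|$. If step $j$ is a flip, then also $g_j\le C|\tau_j|$. These bounds follow by comparing divisors on a common resolution.

The construction has four parameters, chosen in this order: $\delta$ small, $\Lambda\geq m$ large, $R$ large, and $L\to\infty$. Constants $c,C$ are independent of all four. Constants $C'$ may depend on $\delta,\Lambda,R$. The symbols $O$ and $o$ refer to $L\to\infty$ with the other parameters fixed. We fix a smooth convex function $M$ with $M(s)=0$ for $s\le-1$ and $M(s)=s$ for $s\geq1$.

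Put $L_j=N^jL$ and $x_j=-\tau_j/L_j$, extended by $+\infty$ outside $U_j$. Put also $x_{-1}=+\infty$ and $x_r=0$. Choose $N=N(R)$ so that $x_j<\frac12$ and $g_j+1\le L_j$ on $\{x_{j-1}\le R+1\}$. Then $X$ is the disjoint union of the consecutive regions $O_0,S_0,O_1,\dots,S_{r-1},O_r$, where
$$O_j=\{x_{j-1}>R,\ x_j<1\},\qquad S_j=\{1\le x_j\le R\}\Subset U_j .$$
On $S_j$ we write $x=x_j$, and we put
$$q=R^{-3/2}L_j\,x^2,\qquad\hat\eta=\eta_j+dd^cq .$$
The form $dd^cq$ differs from $2R^{-3/2}L_j\ii\partial x\wedge\bar\partial x$ by at most $CR^{-1/2}\eta_j$. So $\hat\eta$ is K\"ahler, and every fixed smooth function $\zeta$ satisfies
\begin{equation}\label{eq:slow}
\pm dd^c\zeta(x)\le C'L^{-1}\hat\eta .
\end{equation}

Let $f=f(x)$ be a cutoff with $f=0$ for $x\le8$ and $f=1$ for $x\geq9$. On $S_j$ define
\begin{align*}
\Theta&=(1-f)(\alpha_j-\delta\,dd^c\tau_j)+f\,(\alpha_{j+1}+\delta\,dd^c\tau'_j)+dd^cq,\\
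\ell&=\delta(\tau_j+2L_j)-q+4R^{-3/2}L_j,\\
\ell'&=-\delta\big(\tau_j'+(R-1)L_j\big)-q+R^{-3/2}(R-1)^2L_j,\\
\psi&=M(\ell)+M(\ell').
\end{align*}
By (b), we have $\Theta\geq c\delta\,\hat\eta$. Where $f=0$, we have $\Theta\geq\frac{m'}m\alpha_j$ and $\Theta+dd^c\ell=\alpha_j$. Where $f=1$, we have $\Theta\geq\frac{m'}m\alpha_{j+1}$ and $\Theta+dd^c\ell'=\alpha_{j+1}$.

Up to bounded errors, $\ell$ and $\ell'$ are functions of $x$ with slopes close to $-\delta L_j$ and $\delta L_j$, vanishing at $x=2$ and $x=R-1$ respectively. Hence $\psi=0$ for $3\le x\le R-2$, and $\psi\geq\delta L_j/2$ on $\partial S_j$. It follows that
$$\chi=\alpha_j\ \text{ on }O_j,\qquad\chi=\Theta+dd^c\psi\ \text{ on }S_j$$
is a smooth Hermitian metric on $X$, with $\eta_X\le C'\chi$. It is closed outside the zones $\{8\le x_j\le9\}$. By convexity of $M$, it satisfies $\chi\geq\frac{m'}m\alpha_j$ where $f=0$, and $\chi\geq\frac{m'}m\alpha_{j+1}$ where $f=1$.

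Let $\zeta_0$ be a cutoff equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put $\kappa_j=R^{1/2}L_j\,\zeta_0(x_j/R)$, and define
$$\Omega=e^{-M(g_j-\kappa_j)}\,\Omega_{j-1}\quad\text{on }O_j\cup S_j .$$
This equals $\Omega_{j-1}$ near $S_{j-1}$, it equals $e^{\kappa_j}\Omega_j$ near $U_j\setminus U_{j-1}$, and it equals $\Omega_j$ for $x_j\geq R/2$. So $\Omega$ is a smooth volume form on $X$. Moreover $\Omega=\Omega_{-1}$ on $O_0$.

\begin{lemma}\label{lem:ref}
Let $\Sigma=\bigcup_j\{5\le x_j\le R-4\}$. Then:
\begin{itemize}
\item[i)] $\Ric(\Omega)\geq-C\hat\eta$ on $\Sigma$, and $\Ric(\Omega)\geq-m\chi$ on $X\setminus\Sigma$;
\item[ii)] $e^{-C'L}\Omega\le\chi^n\le C'\Omega$ and $\int_X\Omega\le C'L^n$.
\end{itemize}
\end{lemma}

\begin{proof}
By convexity, $\Ric(\Omega)$ dominates a convex combination of $\Ric(\Omega_{j-1})$ and $\Ric(\Omega_j)-dd^c\kappa_j$. Since $dd^c\kappa_j\le C\hat\eta$, the bound on $\Sigma$ follows.

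Where $x_j\le5$, the function $\kappa_j$ is the constant $R^{1/2}L_j$. If $j=0$ or step $j$ is a flip, then $g_j\le CL_j<\kappa_j-1$ there, so $\Omega=\Omega_{j-1}$. In all cases, (a) gives $\Ric(\Omega)\geq-m'\alpha_j\geq-m\chi$. Where $x_j\geq R-4$, we have $\Ric(\Omega)=\Ric(\Omega_j)\geq-m'\alpha_{j+1}\geq-m\chi$. This proves i).

On $O_j\cup S_j$ we have $\Omega_j\le\Omega\le\min(\Omega_{-1},e^{\kappa_j}\Omega_j)$. Also $\chi\le C'\eta_j$ on $O_j$, and $\chi\le C'(\eta_j+\ii\partial\tau_j\wedge\bar\partial\tau_j)$ on $S_j$. So \eqref{eq:log} gives $\chi^n\le C'\Omega$. The same bounds give $\Omega\le e^{C'L}\eta_X^n$.

Finally, the $\eta_X$-volume of $\{\tau_0<-s\}$ decays exponentially in $s$. We bound $\Omega$ by $e^{C'L}\eta_X^n$ on $\{\tau_0<-C''L\}$, with $C''$ large, and by $\Omega_{-1}$ elsewhere. Since $(Y,E)$ is lc, this gives $\int\Omega\le C'L^n$.
\end{proof}

\subsection{The equation}
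Let $b$ be a smooth function on $X$ with $b=\sqrt L$ on $\Sigma$ and $b=-\sqrt L$ outside $\bigcup_j\{4\le x_j\le R-3\}$. On $S_j$ we take it to be $\sqrt L$ times a fixed function of $x_j$ with values in $[-1,1]$. By \eqref{eq:slow}, $\chi+dd^cb\geq0$. Using (F3), we define $\omega=\chi+dd^c\varphi$ by
\begin{equation}\label{eq:MA}
\omega^n=e^{G}\,\Omega,\qquad G=m\varphi-\Lambda M(b-\varphi)-L\,M(-2\sqrt L-\varphi).
\end{equation}
This is the metric of Theorem \ref{thm:metrics}. The second term of $G$ provides a Schwarz lemma on $\Sigma$, and the third bounds $\varphi$ from below.

By Lemma \ref{lem:ref} ii), we have $G\le C'$ at a maximum of $\varphi$ and $G\geq-C'L$ at a minimum. For large $L$ this forces
\begin{equation}\label{eq:C0}
-3\sqrt L\le\varphi\le\sqrt L-1 .
\end{equation}
Let $M_1',M_2'\in[0,1]$ be the values of $M'$ at the two arguments in \eqref{eq:MA}. Convexity gives
$$\Ric(\omega^n)\geq\Ric(\Omega)+(m+LM_2')(\chi-\omega)+\Lambda M_1'(\chi+dd^cb-\omega).$$
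On $\Sigma$ we have $M_1'=1$ by \eqref{eq:C0}. Suppose that $\Lambda\delta$ is large, and put $\lambda=m+\Lambda M_1'+LM_2'$. Then Lemma \ref{lem:ref} i) gives
\begin{align}
\Ric(\omega^n)&\geq-\lambda\,\omega\ \geq\ -2L\,\omega&&\text{on }X,\label{eq:R1}\\
\Ric(\omega^n)&\geq\lambda\big(\tfrac{c\delta}2\hat\eta-\omega\big),\quad\lambda\geq\Lambda,&&\text{on }\Sigma.\label{eq:R2}
\end{align}

\begin{lemma}\label{lem:torsion}
If $\Lambda$ is large, depending only on $\delta$, then $\sup_X|T|^2_\omega=O(L^{-1})$.
\end{lemma}

\begin{proof}
\emph{Step 1: the target.} Embed $Z_j$ in a product of projective spaces to which all the chosen forms and metrics extend, with $\eta_j$ remaining K\"ahler. A power of $s_{B_j}$ embeds $U_j$ in the complement of the zero section of a Hermitian line bundle over this product. The function $x$ and the forms $\hat\eta$ and $d\chi=d\Theta$ extend to this smooth ambient space.

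Let $y$ be a local fibre coordinate. Near $y=y_0$, use instead the coordinate $R^{-3/4}L_j^{-1/2}\log(y/y_0)$. As $L\to\infty$, the form $\hat\eta$ converges smoothly to the product of a flat metric and $\eta_j-2R^{-3/2}x\,dd^c\tau_j$, with $x$ constant. So the ambient curvature is bounded by $C$. In these coordinates $dx$ and its derivatives are $O(L^{-1/2})$. Hence $d\chi$ has ambient $C^1$ norm $O(L^{-1/2})$.

Put $u_j=\tr_\omega\hat\eta$. Since $d\omega=d\chi$, it suffices to bound $u_j$ on $\{8\le x\le9\}$. Let $u_*=4n/(c\delta)\geq1$, and take $\Lambda$ large. By \eqref{eq:R2} and Lemma \ref{lem:CL}, at points of $\Sigma$ where $u_j\geq u_*$ we have
\begin{equation}\label{eq:CL2}
\Box u_j\geq u_j^2-o(1)\,u_j^4,\qquad\text{and}\qquad\Box\log u_j\geq u_j\ \text{ if }x\notin[8,9].
\end{equation}

\emph{Step 2: a forbidden value.} Let $\xi$ be $L^{2/3}$ times a fixed function of $x$ with values in $[-1,1]$, equal to $1$ on $[7,10]$ and to $-1$ outside $[6,11]$. For a large constant $A$ independent of $L$, consider
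\begin{align*}
Q&=\log\tr_\omega\eta_X-A\varphi&&\text{on }X,\\
Q_j&=\log u_j-A(\varphi+\psi)&&\text{on }S_j,\\
Q_j'&=\log u_j+\xi&&\text{on }\{5\le x_j\le12\}.
\end{align*}
Let $\mathcal Q$ be the largest of all their maxima. We claim that $\mathcal Q\neq L^{2/3}+\log(2u_*)$.

On $S_j$ we have $\eta_X\le C\hat\eta$ and $\hat\eta\le e^{C'L}\eta_X$. Together with \eqref{eq:C0}, this gives:
\begin{itemize}
\item $Q_j<Q$ on $\partial S_j$;
\item $Q_j'<Q_j$ where $x=5$ or $x=12$;
\item $Q_j'>\max(Q,Q_j)$ where $7\le x\le10$.
\end{itemize}
So $\mathcal Q$ is attained at an interior point of the relevant domain.

Suppose it is attained by $Q$ or by $Q_j$. Then $\omega$ is K\"ahler near that point. We have $-\Box\varphi\geq\tr_\omega\chi-n$ and $-\Box(\varphi+\psi)\geq c\delta u_j-n$. By Lemma \ref{lem:CL} and \eqref{eq:R1}, the corresponding trace is $O(L)$ at that point. Hence $\mathcal Q\le C'\sqrt L$.

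If the claim fails, $\mathcal Q$ is therefore attained by some $Q_j'$, at a point where $u_j\geq2u_*$. If $x\notin[8,9]$ there, then \eqref{eq:slow} and \eqref{eq:CL2} give $\Box Q_j'>0$. Otherwise $u_j$ has a local maximum there with value $2u_*$, and \eqref{eq:CL2} gives $\Box u_j>0$. Both are impossible, so the claim holds.

\emph{Step 3: continuity.} Fix $L$, put $\chi_\rho=\chi+\rho\,\eta_X$, and consider the equations
$$(\chi_\rho+dd^c\varphi)^n=\big(e^G(1+\rho)^n\Omega\big)^{1-s}\big(e^{m\varphi}\chi_\rho^n\big)^s .$$
First let $\rho$ increase from $0$ to $\rho_1$ with $s=0$. Then let $s$ increase from $0$ to $1$ with $\rho=\rho_1$. Since $\Ric(\chi_\rho^n)$ stays bounded as $\rho\to\infty$, we can choose $\rho_1$ so that $\Ric(\chi_{\rho_1}^n)+m\chi_{\rho_1}\geq\Lambda\chi$. We also require that $\eta_X$ and $\hat\eta$ have trace at most $1$ with respect to $\chi_{\rho_1}$.

Along this path $d\omega$ is unchanged. The proof of \eqref{eq:C0} still applies, because $\chi_\rho^n$ is uniformly comparable to $(1+\rho)^n\Omega$ in the sense of Lemma \ref{lem:ref} ii). The bound $\Ric(\omega^n)\geq-2L\omega$ persists, and so does \eqref{eq:R2} for some function $\lambda\geq\Lambda$. So Step 2 applies to every solution on the path.

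At the end of the path $\varphi=0$ and $\mathcal Q\le L^{2/3}$. By continuity, $\mathcal Q<L^{2/3}+\log(2u_*)$ for the solution of \eqref{eq:MA}. Thus $u_j\le2u_*$ on $\{8\le x\le9\}$.
\end{proof}

\begin{lemma}\label{lem:mass}
The measure $\omega^n$ satisfies
$$\int_{S_j}\omega^n\le C\delta+o(1),\qquad\int_{\{4\le x_j\le R-3\}}\omega^n\le CR^{-1/2}+o(1).$$
Moreover, $\int_{O_0}\omega^n\le\int_U\alpha_0^n+o(1)$, and $\int_{O_j}\omega^n=o(1)$ for $j\geq1$.
\end{lemma}

\begin{proof}
We begin with an inequality of Chern--Levine--Nirenberg type. Let $1\le a\le R$ and $0<s\le1$. Suppose that $K\eta_j+dd^cp\geq0$ and $|p|\le sL_j$ on $\{|x-a|\le\frac14\}$. We claim that
\begin{equation}\label{eq:CLN}
\int_{\{|x-a|\le1/8\}}(K\eta_j+dd^cp)^n\le C_K\,s+o(1).
\end{equation}
For $K'$ large, the closed form $\vartheta=K'\eta_j+sL_j\,dd^c(x-a)^2$ dominates $K\eta_j+sL_j\ii\partial x\wedge\bar\partial x$. Cutoffs $\zeta(x-a)$ then satisfy $\pm p\,dd^c\zeta\le C\vartheta$. Integrating by parts $n$ times with nested cutoffs, we bound the left side of \eqref{eq:CLN} by $C\int_{\{|x-a|\le1/4\}}\vartheta^n$.

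Over this set $\int\eta_j^n=o(1)$. Also $L_j\int\ii\partial x\wedge\bar\partial x\wedge\eta_j^{n-1}\le C$, as one sees by applying Stokes' theorem on $U_j$ to $\zeta(x-a)\,\bar\partial\tau_j\wedge\eta_j^{n-1}$ with a decreasing cutoff $\zeta$. This proves \eqref{eq:CLN}.

For $4\le a\le R-3$ we have $\omega\le C\eta_j+dd^c\big(\varphi+R^{-3/2}L_j(x-a)^2\big)$. By \eqref{eq:C0} we can take $s=R^{-3/2}$. Summing over at most $CR$ intervals gives the second bound.

For $a\le4$ we have $\omega=\alpha_j+dd^c(\varphi+M(\ell)-\ell)$, and we can take $s=C\delta$. The case $a\geq R-3$ is the same, with $\alpha_{j+1}$ and $\ell'$. Since $R^{-1/2}\le\delta$, the first bound follows.

Finally, let $\zeta$ be a cutoff equal to $1$ on $O_j$, which decays as a function of $x_{j-1}\in[R-\frac14,R]$ and of $x_j\in[1,\frac54]$. On its support $\chi=\alpha_j$. Hence
$$\int\zeta\,(\omega^n-\alpha_j^n)=\int\varphi\,dd^c\zeta\wedge\sum_{i=0}^{n-1}\omega^i\wedge\alpha_j^{n-1-i}.$$
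On the two transition zones we have $\pm\varphi\,dd^c\zeta\le C'L^{-1/2}\vartheta$, where $\vartheta$ is as above with $s=1$. By \eqref{eq:CLN}, the form $\omega+\alpha_j+\vartheta$ has bounded volume there. So the right side is $o(1)$. For $j\geq1$, the support of $\zeta$ shrinks to the null set $X\setminus U$, and so $\int\zeta\alpha_j^n=o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:metrics}}
By Lemmas \ref{lem:torsion} and \ref{lem:mass}, the volume of $\omega$ stays bounded and $\|T\|_{L^{2n}}\to0$. It remains to estimate the mass of the measure $\mathfrak s=(\sCh(\omega)/2n)_-^n\,\omega^n$. By \eqref{eq:R1}, we have $\mathfrak s\le\lambda^n\omega^n$.

Let $\mathcal N=\{\varphi\le1-\sqrt L\}$. Since $G\le m\varphi$, Lemma \ref{lem:ref} ii) gives
$$\mathfrak s(\mathcal N)\le C'L^{2n}e^{-m\sqrt L}=o(1).$$
Outside $\mathcal N$ we have $\lambda\le m+\Lambda$, and $\lambda=m$ wherever $b=-\sqrt L$. By Lemma \ref{lem:mass},
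\begin{equation}\label{eq:rest}
\mathfrak s\big(\mathcal N\cup(X\setminus O_0)\big)\le Cm^n\delta+C(m+\Lambda)^nR^{-1/2}+o(1).
\end{equation}

On $O_0$ we have $(\alpha_0+dd^c\varphi)^n\le e^{m\varphi}\Omega_{-1}$. Near $\partial O_0$ we have $\underline\varphi\le-cL<\varphi$. The comparison principle on $\mathcal B=\{\varphi<\underline\varphi\}\cap O_0\Subset O_0$ gives
$$\int_{\mathcal B}e^{m\underline\varphi}\,\Omega_{-1}\le\int_{\mathcal B}(\alpha_0+dd^c\underline\varphi)^n\le\int_{\mathcal B}\omega^n\le\int_{\mathcal B}e^{m\varphi}\,\Omega_{-1}.$$
Hence $\varphi\geq\underline\varphi$ on $O_0$. In particular, $O_0\setminus\mathcal N$ contains any given compact subset of $U$ once $L$ is large.

On $O_0\setminus\mathcal N$ we have $\omega^n=e^{m\varphi}\Omega_{-1}\geq\underline\nu$ and $\Ric(\omega^n)=m(\omega'-\omega)$. By Lemma \ref{lem:mass},
$$\int_{O_0\setminus\mathcal N}(\omega^n-\underline\nu)\le\int_U\alpha_0^n-\int_U\underline\nu+o(1).$$
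Now \eqref{eq:amgm}, the triangle inequality for $D$, and \eqref{eq:cost} give $\mathfrak s(O_0\setminus\mathcal N)\le\mathcal C^n+o(1)$.

Choose $\delta$, then $\Lambda$, then $R$, and finally $L$, so that \eqref{eq:rest} and the last estimate give $\mathfrak s(X)\le\mathcal C^n+\varepsilon$, and so that $\|T\|_{L^{2n}}<\varepsilon$. Then
$$\|(\sCh)_-\|_{L^n}\le2n\left(\frac{\mathcal C^n+\varepsilon}{n!}\right)^{1/n}.$$
By Proposition \ref{prop:tower} i), the upper limit of $\mathcal C$ as $\varepsilon\to0$ is at most $2\pi\vol(K_X)^{1/n}$. The upper limit of the right side is therefore at most $\mathcal V(X)$. \qed

\appendix
\section{A Chern--Lu inequality with torsion}

\begin{lemma}\label{lem:CL}
Let $F$ be a holomorphic immersion of a Hermitian manifold $(U,\omega)$ into a K\"ahler manifold $(N,\hat\eta)$ whose curvature is bounded by $K$. Put $u=\tr_\omega F^*\hat\eta$. Suppose that $d\omega=F^*\Xi$, where $|\Xi|+|\nabla\Xi|\le\epsilon\le1$. Then
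$$\Box u\geq\langle\Ric(\omega^n),F^*\hat\eta\rangle_\omega-CKu^2-C\epsilon(u^3+u^4),$$
where $C$ depends only on the dimensions. On any open set where $\omega$ is K\"ahler, and with no assumption on $\Xi$,
$$u\,\Box\log u\geq\langle\Ric(\omega^n),F^*\hat\eta\rangle_\omega-CKu^2 .$$
\end{lemma}

\begin{proof}
The Bochner formula for the holomorphic section $dF$, with respect to the Chern connections, gives
$$\Box u\geq|\nabla dF|^2+\langle\Ric^{(2)},F^*\hat\eta\rangle-CKu^2,\qquad\Ric^{(2)}_{k\bar l}=g^{i\bar j}R_{i\bar jk\bar l}.$$
In the K\"ahler case $\Ric^{(2)}=\Ric(\omega^n)$, and the second assertion follows from $|\partial u|^2\le u|\nabla dF|^2$.

In general, put $T_{ik\bar l}=\partial_ig_{k\bar l}-\partial_kg_{i\bar l}$. The Bianchi identity $R_{i\bar jk\bar l}-R_{k\bar ji\bar l}=-\nabla_{\bar j}T_{ik\bar l}$ and its conjugate express $\Ric^{(2)}-\Ric(\omega^n)$ through traces of $\bar\nabla T$ and of its conjugate. Up to a constant factor, $T$ is the pull-back of $\Xi^{2,1}$. Hence
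$$|\Ric^{(2)}-\Ric(\omega^n)|\le C\epsilon\,\big(u^2+u|\nabla dF|\big).$$
The first assertion follows, because $C\epsilon\,u^2|\nabla dF|\le|\nabla dF|^2+C^2\epsilon^2u^4$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APSSW} D.~Angella, F.~Pediconi, C.~Scarpa, C.~Spotti, O.~J.~Windare, \emph{Yamabe-type problems on compact Hermitian manifolds}, arXiv:2605.31028.
\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).
\bibitem{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj, A.~Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).
\bibitem{BJT} S.~Boucksom, M.~Jonsson, A.~Trusiani, \emph{Weighted extremal K\"ahler metrics on resolutions of singularities}, preprint (2024).
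\bibitem{Bro} G.~M.~Brown, \emph{The sign of scalar curvature on K\"ahler blowups}, arXiv:2405.12189.
\bibitem{CXZ} B.-Y.~Chen, Y.~Xiong, L.~Zhang, \emph{Scalar curvature, volumes and the Bergman kernel}, arXiv:2606.01153.
\bibitem{CM} H.~Chen, L.~Ma, \emph{Positive solutions of Yamabe-type equations with general potentials}, arXiv:2610.34417.
\bibitem{CC} X.~Chen, J.~Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I)}, J. Amer. Math. Soc. 34 (2021).
\bibitem{Che} P.~Cherrier, \emph{\'Equations de Monge--Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. 111 (1987).
\bibitem{Cor} A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. 4 (1995).
\bibitem{Din} S.~Dinew, \emph{An inequality for mixed Monge--Amp\`ere measures}, Math. Z. 262 (2009).
\bibitem{EGZ} P.~Eyssidieux, V.~Guedj, A.~Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. 22 (2009).
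\bibitem{Fuj} T.~Fujita, \emph{Approximating Zariski decomposition of big line bundles}, Kodai Math. J. 17 (1994).
\bibitem{GZ} V.~Guedj, A.~Zeriahi, \emph{Stability of solutions to complex Monge--Amp\`ere equations in big cohomology classes}, Math. Res. Lett. 19 (2012).
\bibitem{HMX} C.~Hacon, J.~McKernan, C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014).
\bibitem{HWN} J.~Hultgren, D.~Witt Nystr\"om, \emph{Coupled K\"ahler--Einstein metrics}, Int. Math. Res. Not. (2019).
\bibitem{Kol92} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).
\bibitem{KK} J.~Koll\'ar, S.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010).
\bibitem{LeB96} C.~LeBrun, \emph{Four-manifolds without Einstein metrics}, Math. Res. Lett. 3 (1996).
\bibitem{LeB99} C.~LeBrun, \emph{Kodaira dimension and the Yamabe problem}, Comm. Anal. Geom. 7 (1999).
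\bibitem{MY} Z.~Miao, B.~Yang, \emph{Scalar curvature of blow-ups of compact K\"ahler manifolds along complex submanifolds}, arXiv:2608.22410.
\bibitem{Pet} J.~Petean, \emph{The Yamabe invariant of simply connected manifolds}, J. Reine Angew. Math. 523 (2000).
\bibitem{Rub} Y.~Rubinstein, \emph{Some discretizations of geometric evolution equations and the Ricci iteration on the space of K\"ahler metrics}, Adv. Math. 218 (2008).
\bibitem{SW1} Z.~Sha, J.~Wang, \emph{Scalar curvature on K\"ahler blow-ups and systolic inequalities}, arXiv:2608.27433.
\bibitem{SW2} Z.~Sha, J.~Wang, \emph{Uniruledness and the sign of total scalar curvature}, arXiv:2609.26640.
\bibitem{Win} O.~J.~Windare, \emph{Deformed Gauduchon--Yamabe problems on compact Hermitian manifolds}, arXiv:2609.38551.
\bibitem{Xia} J.~Xiao, \emph{Characterizing volume via cone duality}, Math. Ann. 369 (2017).
\bibitem{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).
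\end{thebibliography}

\end{document}
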